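\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Damping of plasmons and photons in a degenerate plasma\\
at arbitrary Fermi velocity and next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The damping rates of plasmons and photons in an electron plasma at zero temperature are derived for any Fermi velocity $v_F$ and any soft momentum $k$, through next-to-leading order in $(\alpha/v_F)^{1/2}$. Electric and magnetic exchange are both included, with dynamical screening. A mode at rest is damped at the rate $\alpha^2v_F^2\Omega_pI(v_F)/\pi$, where $\Omega_p$ is the plasma frequency and $I$ is an explicit positive double integral. The next-to-leading term is found in closed form at order $k^2$. In the nonrelativistic limit it multiplies the known rates by about $1-1.5\,r_s^{1/2}$.
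\end{abstract}
\maketitle

The resummation method of Braaten and Pisarski \cite{bp} organizes perturbation theory in a weakly coupled plasma by separating hard particles from soft collective fields. Its degenerate version, built on hard dense loops \cite{manuel}, gives the plasmon and photon dispersion relations at any Fermi velocity \cite{segel} and the lifetime of electrons near the Fermi surface \cite{lebellac}. For massless electrons, the correction of relative order $\alpha$ to the soft photon self-energy is also known \cite{gorda}. The width of the collective modes at zero temperature is of relative order $\alpha^2$, and so lies beyond these results.

Most of what is known about this width concerns nonrelativistic electrons with Coulomb forces. DuBois and Kivelson \cite{dubois} and Hasegawa and Watabe \cite{hasegawa} treated the decay of a long-wavelength plasmon into two screened electron-hole pairs. Valle Basagoiti \cite{valle} isolated the leading high-density term, proportional to $(\alpha/v_F)^{3/2}k^2/m$, and computed its coefficient for both polarizations. Nifos\`{\i}, Conti and Tosi \cite{nct} obtained the $k^2$ absorption at all frequencies, with exchange added phenomenologically. Qian and Vignale \cite{qian} calculated the exchange contribution at low frequency, and Sturm and Gusarov \cite{sturm} studied the screened Coulomb graphs at finite $k$. More recent work covers finite temperature with static screening \cite{sharma}, and Coulomb absorption in Dirac metals well below or well above the plasma frequency \cite{goyal}. None of these calculations includes magnetic exchange. As noted in Ref.~\cite{valle}, velocity-dependent forces should damp even a mode at rest. To my knowledge, neither that rate nor the first correction to the high-density limit has been determined.

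In this paper I obtain both from a formula valid at all soft momenta. The electrons move in a rigid neutralizing background. With $\hbar=c=1$ and $e^2=4\pi\alpha$, the parameters are
\begin{equation}
\mu=\sqrt{k_F^2+m^2},\qquad v_F=\frac{k_F}{\mu},\qquad
\Omega_p^2=\frac{e^2k_F^2v_F}{3\pi^2},\qquad g^2=\frac{\alpha}{v_F}.
\end{equation}
Soft momenta are of order $\kappa=\Omega_p/v_F\sim gk_F$. The expansion is in $g$, at fixed $v_F$ and $k/\kappa$ and away from decay thresholds. Writing the complex frequency of a mode as $\omega(k)-i\gamma(k)$, I find
\begin{equation}\label{expansion}
\gamma=\gamma^{(0)}+\gamma^{(1)}+O(g^6\Omega_p),\qquad
\gamma^{(0)}\sim g^4\Omega_p,\quad \gamma^{(1)}\sim g^5\Omega_p .
\end{equation}
The remainder may contain logarithms and is estimated, as usual, by power counting.

The two terms are given for general $k$ and $v_F$ by Eqs.~(\ref{master}) and (\ref{hard}). Their main consequences are the damping at rest, Eqs.~(\ref{rest}) and (\ref{I}), the closed form (\ref{nlo}), and the nonrelativistic formula (\ref{final}), one of whose three terms is the result of Ref.~\cite{valle}. The method extends the equation-of-motion approach of Ref.~\cite{nct} to all orders in $k$ and to the full Lorentz force. It uses the Vlasov description of soft fluctuations familiar from plasma theory \cite{sitenko} and from nonlinear bosonization \cite{delacretaz}.

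I begin with the propagator. For $Q=(\nu,\bm q)$, the retarded hard dense loop propagator in temporal gauge is \cite{manuel,segel}
\begin{equation}\label{prop}
\Delta(Q)=\frac{1-\hat{\bm q}\hat{\bm q}}{q^2-\nu^2+\Pi_t}
-\frac{\hat{\bm q}\hat{\bm q}}{\nu^2\epsilon_l},
\end{equation}
where, with $x=(\nu+i0)/v_Fq$,
\begin{equation}
\epsilon_l=1+\frac{3\kappa^2}{q^2}F(x),\quad
\Pi_t=\frac32\Omega_p^2\left[1-(1-x^2)F(x)\right],\quad
F(x)=1-\frac x2\ln\frac{x+1}{x-1}.
\end{equation}
On the Landau cut $|x|<1$ one has $\im F=\pi x/2$. The decaying mode has four-momentum $K=(\omega,\bm k)$, with $\omega>v_Fk$, and a real unit polarization vector $\hat{\bm e}$. Its residue $Z$ is defined by $\hat{\bm e}\cdot\Delta\cdot\hat{\bm e}\simeq Z/(\omega^2-\nu^2)$, and $Z=1$ at $k=0$.

For Fourier components proportional to $e^{-i\nu t+i\bm q\cdot\bm r}$, write ground-state correlators as $\langle O(Q)O'(Q')^\dagger\rangle=(2\pi)^4\delta^4(Q-Q')S_{OO'}(Q)$. They vanish for $\nu<0$. One quantum of the mode has a vector potential of squared amplitude $Z/2\omega$ and decays at the rate $2\gamma$. The golden rule therefore gives
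\begin{equation}\label{golden}
\gamma=\frac{Z}{4\omega}S_{jj}(K),\qquad j=\hat{\bm e}\cdot\bm J,
\end{equation}
where only the one-photon-irreducible part of the correlator is kept.

The individual graphs for $S_{jj}$ cancel strongly. This cancellation can be carried out once, on the operator $j$. In soft fields, the gauge-covariant Wigner operator $n(t,\bm r,\bm p)$ of the electrons obeys the Vlasov equation \cite{vasak},
\begin{equation}\label{vlasov}
(\partial_t+\bm v\cdot\nabla+\bm f\cdot\partial_{\bm p})\,n=0,\qquad
\bm f=e(\bm E+\bm v\times\bm B),\qquad \bm v=\bm p/E_p,
\end{equation}
up to gradient and spin terms that are estimated below. Define
\begin{equation}
\psi(\bm p)=\frac{\bm v\cdot\hat{\bm e}}{\omega-\bm v\cdot\bm k},\qquad
\bm\xi=\partial_{\bm p}\psi=\frac{1-\bm v\bm v}{E_p}\cdot
\frac{(\omega-\bm v\cdot\bm k)\,\hat{\bm e}+(\bm v\cdot\hat{\bm e})\,\bm k}
{(\omega-\bm v\cdot\bm k)^2}.
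\end{equation}
Both are regular in a neighborhood of the Fermi sea. Multiply the $K$ component of Eq.~(\ref{vlasov}) by $e\psi$ and integrate with $\int_p=2\int d^3p/(2\pi)^3$. Since $\partial_{\bm p}\cdot\bm f=0$, an integration by parts gives $j(K)=ie\int_p\bm\xi\cdot[\bm fn](K)$. Now put $n=\theta(k_F-p)+\delta n$. The first term yields the hard dense loop current, which is linear in the field at $K$ and drops out of the irreducible correlator. What remains is
\begin{equation}\label{source}
j(K)=ie\int_p\bm\xi\cdot[\bm f\,\delta n](K).
\end{equation}

Because this is already quadratic in the fluctuations, $\delta n$ and $\bm f$ may be taken from the linearized theory, which is Gaussian. There $\delta n=u(\bm v)\,\delta(E_p-\mu)$ and
\begin{equation}\label{linear}
(\partial_t+\bm v\cdot\nabla)\,u=e\,\bm v\cdot\bm E .
\end{equation}
Let $N=k_F^2/\pi^2v_F$ be the density of states and $\langle\cdots\rangle_F$ the average over the Fermi surface. For real vector functions $\bm w,\bm w'$ on that surface, set
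\begin{equation}
\bm X_w=eN\langle\bm w\,u\rangle_F,\qquad
\Pi_{ww'}(Q)=e^2N\nu\left\langle
\frac{\bm w\,\bm w'^{\,T}}{\nu-\bm v\cdot\bm q+i0}\right\rangle_F .
\end{equation}
In particular $\bm J=\bm X_v$ and $\Delta^{-1}=q^2(1-\hat{\bm q}\hat{\bm q})-\nu^2+\Pi_{vv}$. Free pairs of energy $\nu$ come from a shell of width $\nu$, so the free parts $\bm X^0$ have correlators
\begin{equation}\label{free}
S^0_{ww'}=2\pi e^2N\nu\,
\langle\bm w\,\bm w'^{\,T}\delta(\nu-\bm v\cdot\bm q)\rangle_F
=-2\im\Pi_{ww'} .
\end{equation}
The solution of Eq.~(\ref{linear}) and Maxwell's equations is $\bm E=i\nu\Delta\bm J^0$ and $\bm X_w=\bm X_w^0-\Pi_{wv}\Delta\bm J^0$. Using $\im\Delta=-\Delta(\im\Pi_{vv})\Delta^*$, one finds
\begin{equation}\label{corr}
S_{EE}=2\nu^2\im\Delta,\quad
S_{XE}=2i\nu\im[\Pi_{wv}\Delta],\quad
S_{XX}=2\im[\Pi_{wv}\Delta\Pi_{vw}-\Pi_{ww}].
\end{equation}
These are fluctuation-dissipation relations, and they also hold at the poles of $\Delta$.

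By Faraday's law, a field of four-momentum $Q$ gives $\bm\xi\cdot\bm f=e\,\bm w(Q)\cdot\bm E/\nu$, with
\begin{equation}\label{w}
\bm w(Q)=(\nu-\bm v\cdot\bm q)\,\bm\xi+(\bm\xi\cdot\bm q)\,\bm v .
\end{equation}
Thus $j$ is the convolution of $ie\bm X_{w(Q_2)}(Q_1)$ with $\bm E(Q_2)/\nu_2$, where $Q_1+Q_2=K$. Its two Wick contractions give the leading damping rate,
\begin{align}\label{master}
\gamma^{(0)}(k)=\frac{e^2Z}{\omega}\int\frac{d^3q_1}{(2\pi)^3}
\int_0^\omega\frac{d\nu_1}{2\pi}\,\tr\Big\{
&\im[\Pi_{wv}\Delta\Pi_{vw}-\Pi_{ww}]_1\,\im\Delta(Q_2)\nonumber\\
&+\im[\Pi_{wv}\Delta]_1\,\im[\Pi_{wv}\Delta]_2\Big\}.
\end{align}
Here $[\cdots]_1$ is evaluated at $Q_1$ with $\bm w=\bm w(Q_2)$, and $[\cdots]_2$ at $Q_2$ with $\bm w=\bm w(Q_1)$.

The cut-cut part of Eq.~(\ref{master}) is the decay into two pairs. The pole-cut and pole-pole parts describe final states with one or two collective modes. The integral is infrared finite: $\bm w\cdot\hat{\bm q}=\nu\,\bm\xi\cdot\hat{\bm q}$ removes the factor $\nu^{-2}$ of Eq.~(\ref{prop}), and $\bm w=O(Q)$ suppresses long-wavelength magnetic exchange.

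For the region $q_1\simeq q_2=q\gg\kappa$, screening can be dropped. The velocities $\bm v_1,\bm v_2$ of the two pairs are then perpendicular to $\bm q$, and
$\bm w_1(Q_2)\cdot\Delta(Q_2)\cdot\bm v_2\to-(\bm\xi_1\cdot\bm q_2)(1-\bm v_1\cdot\bm v_2)/q^2$.
Inserting Eq.~(\ref{free}), the part of Eq.~(\ref{master}) with $q>\Lambda\gg\kappa$ becomes
\begin{equation}\label{tail}
\frac{e^6Z\omega^2\mu^4}{192\pi^5}\int_\Lambda^\infty\frac{dq}{q^4}
\left\langle(1-\bm v_1\cdot\bm v_2)^2\,
[\bm q\cdot(\bm\xi_1-\bm\xi_2)]^2\right\rangle\equiv\frac{C}{\Lambda},
\end{equation}
where the average is over $\hat{\bm q}$ and the azimuths of $\bm v_1$ and $\bm v_2$.

The corrections to Eq.~(\ref{master}) can be counted directly, because Eq.~(\ref{source}) holds to all orders in the soft fields and already displays the small factor $\bm\xi\propto1/k_F$.

(i) An extra soft photon line brings a factor $e^2$, a phase space $\kappa^3\Omega_p$, a propagator $\kappa^{-2}$ and two energy denominators $\Omega_p^{-1}$. The product is of order $g^2$, with no Bose enhancement at zero temperature. This covers non-Gaussian correlations and final states with three excitations.

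(ii) Virtual hard photons change velocities and vertices by relative amounts of order $g^2$.

(iii) Gradient corrections to Eqs.~(\ref{vlasov}) and (\ref{free}) start at $(q/k_F)^2\sim g^2$, since the Wigner operator labels a pair by its mean momentum. Spin couplings are of relative order $q/k_F$ in the amplitude, but terms linear in the spin have zero trace, so they also enter at order $g^2$.

(iv) The gradient expansion fails within a relative distance $g$ of the edge of a Landau cut. By analyticity of the response functions, the integration contour can be moved away from a single edge. The region close to both edges has relative measure $g^2$.

(v) The two real pairs may carry hard momenta. By Eq.~(\ref{tail}) with $\Lambda\sim k_F$, this changes the rate at relative order $g$. It is the only source of $\gamma^{(1)}$, and I compute it below.

Consider first a mode at rest. Then $\omega=\Omega_p$, and Eq.~(\ref{source}) reads
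\begin{equation}\label{G}
j=\frac{ie}{\mu\omega}\,\hat{\bm e}\cdot\bm G,\qquad
\bm G=\rho\bm E+\bm J\times\bm B-\Theta\cdot\bm E,
\end{equation}
with $\rho=eN\langle u\rangle_F$ and $\Theta_{ij}=eN\langle v_iv_ju\rangle_F$. Take the $z$ axis along $\bm q$, and let $a,b$ label the transverse directions. Maxwell's equations give $\rho=iqE_z$, $J_z=i\nu E_z$ and $J_a=i(\nu^2-q^2)E_a/\nu$. The first moment of Eq.~(\ref{linear}) gives $q\Theta_{zi}=\nu J_i-i\Omega_p^2E_i$, and the trace of $\Theta$ is $v_F^2\rho$. Hence
\begin{gather}
\Theta_{zz}=\frac iq(\nu^2-\Omega_p^2)E_z,\qquad
\Theta_{za}=\frac iq(\nu^2-q^2-\Omega_p^2)E_a,\nonumber\\
\Theta_{ab}=\frac{i}{2q}(v_F^2q^2-\nu^2+\Omega_p^2)E_z\,\delta_{ab}+\tau_{ab}.
\end{gather}
The traceless tensor $\tau_{ab}$ has helicity $\pm2$. It does not couple to the field and keeps its free correlator.

At zero total momentum, $\rho\bm E+\bm J\times\bm B=-\partial_t(\bm E\times\bm B)=i\omega\,\bm E\times\bm B$. Apply these relations to $Q_1=(\nu_1,q\hat{\bm z})$ and, with $q\to-q$, to $Q_2=(\nu_2,-q\hat{\bm z})$. Under the convolution integral,
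\begin{align}
G_z&=\tfrac12G_{ll}\,E_z(1)E_z(2)+\tfrac12G_{tt}\,E_a(1)E_a(2),\nonumber\\
G_a&=G_{lt}\,E_z(1)E_a(2)-\tau_{ab}(1)E_b(2),
\end{align}
with purely rational vertices,
\begin{gather}
G_{ll}=-\frac{i\omega(\nu_1-\nu_2)}{q},\qquad
G_{tt}=G_{ll}\left(1+\frac{q^2}{\nu_1\nu_2}\right),\nonumber\\
G_{lt}=\frac iq\left[q^2\frac{\nu_1}{\nu_2}
-\frac12\left(v_F^2q^2-\nu_1^2-2\nu_2^2+3\Omega_p^2\right)\right].
\end{gather}
Let $S_l$ and $S_t$ be the correlators of $E_z$ and of one component $E_a$, and let $S_\tau$ be that of $\tau_{ab}$ summed over $a,b$. Averaging over $\hat{\bm e}$ gives
\begin{equation}\label{wick}
\gamma(0)=\frac{e^2}{12\mu^2\Omega_p^3}\int\frac{d^4Q_1}{(2\pi)^4}
\left[\tfrac12|G_{ll}|^2S_lS_l+2|G_{lt}|^2S_lS_t+S_\tau S_t+|G_{tt}|^2S_tS_t\right],
\end{equation}
where the first correlator in each product is taken at $Q_1$ and the second at $Q_2$.

Both frequencies lie below $\Omega_p$, so only the cuts contribute. Introduce $x=\nu_1/v_Fq$, $y=\nu_2/v_Fq$ and $s=x+y=\kappa/q$, together with
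\begin{equation}
L_x=1+3s^2F(x),\qquad
T_x=1-v_F^2x^2+\tfrac32v_F^2s^2\left[1-(1-x^2)F(x)\right],
\end{equation}
and likewise $L_y$ and $T_y$. The measure becomes $\Omega_p^4\,dx\,dy/(4\pi^3v_F^3s^5)$ on the unit square. At $Q_1$, Eqs.~(\ref{free}) and (\ref{corr}) give
\begin{equation}\label{spectra}
S_l=\frac{3\pi s^2x}{|L_x|^2},\qquad
S_t=\frac{3\pi v_F^4s^2x^3(1-x^2)}{2|T_x|^2},\qquad
S_\tau=\frac{3\pi}{2}\Omega_p^2v_F^2\,x(1-x^2)^2,
\end{equation}
and at $Q_2$ one replaces $x$ by $y$. Substitution in Eq.~(\ref{wick}) yields the damping rate at rest, common to plasmons and photons:
\begin{equation}\label{rest}
\gamma(0)=\frac{\alpha^2v_F^2}{\pi}\,I(v_F)\,\Omega_p ,
\end{equation}
\begin{align}\label{I}
I(v_F)=\int_0^1\!dx\int_0^1\!dy\,\frac{xy}{s^3}\Bigg\{
&\frac{s^2(x-y)^2}{2|L_xL_y|^2}
+\frac{1-y^2}{|L_xT_y|^2}
\left[x-\frac{v_F^2y}{2}\left(1-x^2-2y^2+3s^2\right)\right]^2\nonumber\\
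&+\frac{v_F^4\,y^2(1-y^2)(1-x^2)^2}{4|T_y|^2}\nonumber\\
&+\frac{v_F^4s^2(x-y)^2(1+v_F^2xy)^2(1-x^2)(1-y^2)}{4|T_xT_y|^2}\Bigg\}.
\end{align}
The denominators $L$ and $T$ have no zeros on the square, and the integrand is nonnegative and $O(s)$ at the origin. So $I$ is finite and strictly positive for $0\le v_F\le1$. The second term survives as $v_F\to0$, which shows that magnetic exchange is needed even for the first nonvanishing order in $v_F$.

To estimate the size of $I$, I integrated exactly the terms of degree at most one in the expansion of the integrand about the origin, and applied a $5\times5$ Gauss--Legendre rule to the remainder by hand. This gives
\begin{equation}
I(0)\approx3.6\times10^{-3},\qquad I(1)\approx4.2\times10^{-3}.
\end{equation}
In ultrarelativistic cold QED, therefore, $\gamma(0)\approx1.3\times10^{-3}\alpha^2\Omega_p$.

The known nonrelativistic rates provide a check on the method. For $v_F\to0$ the fluctuating field is longitudinal, and $\rho E_j=\partial_i(E_iE_j-\frac12\delta_{ij}E^2)$. To first order in $k$, Eq.~(\ref{source}) becomes
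\begin{equation}
j=\frac{ie}{m\omega}\,k_i\hat e_j
\left[i\left(E_iE_j-\tfrac12\delta_{ij}E^2\right)
+\frac{J_iE_j+J_jE_i}{\omega}\right].
\end{equation}
In the bracket, two longitudinal fields couple through $i(4\hat q_i\hat q_j-\delta_{ij})$. After contraction with $\hat k_i\hat e_j$, the angular mean square is $d/15$, where $d_l=23$ for plasmons and $d_t=16$ for photons. A transverse current and a longitudinal field give $2c/15\omega^2$, summed over the two current polarizations, where $c_l=4$ and $c_t=3$. Each of these polarizations has the correlator $\frac{3\pi}{2}\Omega_p^2x(1-x^2)$. With the same measure as before,
\begin{gather}
\gamma^{(0)}_{l,t}=a_{l,t}\,\frac{g^3k^2}{200m},\qquad
a_{l,t}=\sqrt{\frac{300}{\pi}}\,(d_{l,t}A+2c_{l,t}B),\label{known}\\
A=\int_0^1\!\!\int_0^1\frac{xy\,dx\,dy}{s\,|L_xL_y|^2},\qquad
B=\int_0^1\!\!\int_0^1\frac{xy(1-x^2)\,dx\,dy}{s^3|L_y|^2}.\nonumber
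\end{gather}
These are the integrals for $\Gamma_{l,t}$ in Ref.~\cite{valle}, prefactor included. The same hand quadrature gives $A\approx3.22\times10^{-3}$ and $B\approx7.05\times10^{-2}$, in agreement with the values $a_l=6.23387$ and $a_t=4.63608$ reported there.

I turn now to $\gamma^{(1)}$. Consider absorption during a collision $\bm p_1\bm p_2\to\bm p_3\bm p_4$, with momentum transfers $\bm q=\bm p_3-\bm p_1$ and $\bm q'=\bm p_4-\bm p_1$. Following Braaten and Yuan \cite{yuan}, I split the phase space at a scale $\kappa\ll\Lambda\ll k_F$. The soft part is $\gamma^{(0)}-C/\Lambda$.

In the hard part, $q,q'>\Lambda$, screening is negligible and the mode is absorbed on an external leg. By the soft photon theorem \cite{low}, the amplitude is the on-shell M{\o}ller amplitude $\cal M$, exchange included, multiplied by $e\sqrt{Z/2\omega}\,\delta\psi$, where
\begin{equation}
\delta\psi=\psi(\bm p_3)+\psi(\bm p_4)-\psi(\bm p_1)-\psi(\bm p_2).
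\end{equation}
The same combination appears in the Boltzmann treatment of Ref.~\cite{sharma}. With $n_i=\theta(k_F-p_i)$,
\begin{align}
\gamma_{\rm hard}=\frac{e^2Z}{4\omega}\int\prod_{i=1}^4\frac{d^3p_i}{(2\pi)^3\,2\mu}\,
&(2\pi)^4\delta^4(K+P_1+P_2-P_3-P_4)\nonumber\\
&\times n_1n_2(1-n_3)(1-n_4)\,\overline{|{\cal M}|^2}\,(\delta\psi)^2 .
\end{align}
The bar denotes the spin sum divided by four, which accounts for the identical particles. The Mandelstam variables are $4m^2+q^2+q'^2$, $-q^2$ and $-q'^2$, so the M{\o}ller formula takes the form
\begin{equation}\label{moller}
\overline{|{\cal M}|^2}=4e^4\left[\frac{(2m^2+q'^2)^2}{q^4}+\frac{(2m^2+q^2)^2}{q'^4}
+\frac{2q^2}{q'^2}+\frac{2q'^2}{q^2}+3-\frac{4m^4}{q^2q'^2}\right].
\end{equation}

To the order needed, all four momenta lie on the Fermi surface and $\bm k$ can be dropped from the delta function. The radial integrals give $(k_F^2/v_F)^4\omega^3/6$. For the angles, use $\int d\Omega_1d\Omega_2\,\delta^3(\bm P-\bm p_1-\bm p_2)=2\pi/k_F^2P$ for $P<2k_F$. The total angular weight is then $32\pi^3/k_F^3$, and both $P$ and the scattering azimuth about $\bm P$ are uniformly distributed. The vectors $\bm q,\bm q',\bm P$ are mutually orthogonal, with $q^2+q'^2+P^2=4k_F^2$. It follows that $(q,q',P)=2k_F(|\sigma_1|,|\sigma_2|,|\sigma_3|)$ with $\bm\sigma$ uniform on the unit sphere, and that the triad is randomly oriented. Denote this average by $\langle\cdots\rangle_\sigma$. Collecting the factors, $\gamma_{\rm hard}$ equals $e^2Z\omega^2k_F/3072\pi^5$ times the average of $\overline{|{\cal M}|^2}(\delta\psi)^2\theta(q-\Lambda)\theta(q'-\Lambda)$.

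For $q\ll k_F$ the measure is $dq/2k_F$, while $\delta\psi\to\bm q\cdot(\bm\xi_1-\bm\xi_2)$ and $\overline{|{\cal M}|^2}\to16e^4\mu^4(1-\bm v_1\cdot\bm v_2)^2/q^4$. The region $q'\ll k_F$ contributes equally. Together they reproduce Eq.~(\ref{tail}) exactly, so $\gamma_{\rm hard}$ contains $+C/\Lambda$, and the cutoff cancels for every $k$ and $v_F$. What is left is
\begin{equation}\label{hard}
\gamma^{(1)}(k)=\frac{e^2Z\omega^2k_F}{3072\pi^5}\;
{\rm f.p.}\left\langle\overline{|{\cal M}|^2}\,(\delta\psi)^2\right\rangle_\sigma ,
\end{equation}
where the finite part f.p. is the limit $\Lambda\to0$ after subtraction of the $1/\Lambda$ term.

At $k=0$, momentum conservation gives $\delta\psi=0$. Equation~(\ref{rest}) therefore has no correction of relative order $g$. At first order in $k$,
\begin{equation}
\delta\psi=-\frac{(\bm q\cdot\bm k)(\bm q'\cdot\hat{\bm e})
+(\bm q'\cdot\bm k)(\bm q\cdot\hat{\bm e})}{\mu^2\Omega_p^2},
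\end{equation}
and the average of its square over orientations is $c_{l,t}\,k^2q^2q'^2/15\mu^4\Omega_p^4$. The remaining averages are $\langle\sigma_1^4\rangle=1/5$, $\langle\sigma_1^2\sigma_2^2\rangle=1/15$ and
\begin{equation}
{\rm f.p.}\left\langle\frac{\sigma_2^{2r}}{\sigma_1^2}\right\rangle
=\frac{(2r-1)!!}{(2r)!!}\;{\rm f.p.}\!\int_0^1\frac{(1-z^2)^r}{z^2}\,dz=-1,
\qquad r=1,2,3.
\end{equation}
Applied to Eq.~(\ref{moller}), they give
\begin{align}
{\rm f.p.}\left\langle q^2q'^2\,\overline{|{\cal M}|^2}\right\rangle_\sigma
&=4e^4\left[-2(2m^2+4k_F^2)^2+16k_F^4-4m^4\right]\nonumber\\
&=-16e^4\mu^4(1+v_F^2)(3-v_F^2).
\end{align}
At order $k^2$, and for any Fermi velocity, the next-to-leading term is thus
\begin{equation}\label{nlo}
\gamma^{(1)}_{l,t}=-\frac{c_{l,t}}{60\pi}\,(1+v_F^2)(3-v_F^2)
\left(\frac{\alpha}{v_F}\right)^2\frac{k^2}{\mu},\qquad c_l=4,\quad c_t=3.
\end{equation}
For $v_F\to0$, the Fermi-surface average used here is the unscreened form of the one that enters the low-frequency viscosity of Ref.~\cite{qian}.

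Equations (\ref{rest}), (\ref{known}) and (\ref{nlo}) can now be combined. Parity excludes a term linear in $k$, so for $v_F\ll1$ and $k\ll\Omega_p$,
\begin{equation}\label{final}
\gamma_{l,t}(k)\simeq\frac{I(0)}{\pi}\,\alpha^2v_F^2\,\Omega_p
+\left(\frac{\alpha}{v_F}\right)^{3/2}\frac{k^2}{200m}
\left[a_{l,t}-\frac{10\,c_{l,t}}{\pi}\left(\frac{\alpha}{v_F}\right)^{1/2}\right].
\end{equation}
The first term exceeds the leading $k^2$ term when $k\lesssim v_F\Omega_p/4$. In terms of $r_s=(9\pi/4)^{1/3}\alpha/v_F$, the bracket is $a_l(1-1.47\,r_s^{1/2})$ for plasmons and $a_t(1-1.49\,r_s^{1/2})$ for photons. The correction is nearly one half at $r_s=0.1$, so the leading-order formula is accurate only at much higher densities than that. The truncated series should not be used at metallic densities.

To conclude, Eqs.~(\ref{master}) and (\ref{hard}) give the first two terms of the intrinsic damping of soft plasmons and photons in a cold electron plasma, from the nonrelativistic to the ultrarelativistic regime. They fix the damping of a mode at rest, which was left open in Ref.~\cite{valle}, and they show that the first correction to the $k^2$ law is negative and of relative order $r_s^{1/2}$. At general $k$ the result is an explicit integral, which I have not evaluated numerically. In a real plasma, absorption through electron-ion collisions must be added to it.

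\end{document}
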